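# A short proof that almost all bipartite abelian Cayley graphs have the smallest possible automorphism group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Du, Feng and Spiga proved that, apart from two infinite families, almost all bipartite Cayley graphs on an abelian group have no automorphisms other than translations and reflections. Their proof depends on the classification of finite simple groups. We give a short self-contained proof using only basic character theory. It treats graphs and digraphs together, and improves the constant in the exponent for graphs from $1/48$ to the optimal value $1/32$.

## 1. Introduction

Let $A$ be an additive abelian group of order $n$, and let $B$ be a subgroup of index $2$. Put
$$\Omega=A\setminus B,\qquad A_2=\{x\in A:2x=0\},\qquad L=(\log_2 n)^2 .$$
For $S\subseteq A$, the Cayley digraph $\operatorname{Cay}(A,S)$ has vertex set $A$ and arcs $(x,x+s)$ for $s\in S$. It is a graph if $S$ is *symmetric*, meaning $S=-S$. It is bipartite with parts $B$ and $\Omega$ if $S\subseteq\Omega$.

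Identify $A$ with its group of translations. Let $\iota$ be the map $x\mapsto -x$, and let $D=\langle A,\iota\rangle$. Every Cayley graph on $A$ admits $D$ as a group of automorphisms. The index $|D:A|$ is $1$ if $A$ has exponent $2$, and is $2$ otherwise.

Call $(A,B)$ *exceptional* if

- $A\cong C_4\times C_2^{\ell}$ and $B\cong C_2^{\ell+1}$ for some $\ell\ge1$, or
- $A\cong C_4^2\times C_2^{\ell}$ and $B\cong C_4\times C_2^{\ell+1}$ for some $\ell\ge0$.

**Theorem 1.**

(a) *If $S$ is a uniformly random subset of $\Omega$, then*
$$\Pr[\operatorname{Aut}\operatorname{Cay}(A,S)\ne A]\le 3\cdot 2^{L-n/8}.$$

(b) *If $(A,B)$ is not exceptional and $S$ is a uniformly random symmetric subset of $\Omega$, then*
$$\Pr[\operatorname{Aut}\operatorname{Cay}(A,S)\ne D]\le 3\cdot 2^{L-n/32}.$$

To convert these probabilities into counts, note that $\Omega$ has $2^{n/2}$ subsets. It has $2^{n/4+|A_2\setminus B|/2}$ symmetric subsets, since the exponent is the number of sets $\{x,-x\}$ in $\Omega$.

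### Previous results

Du, Feng and Spiga [2, Theorems 1.1 and 1.10] proved (a), and proved (b) with the larger bound $4\cdot2^{L-n/48}$. Theorem 1 therefore contains both of their main theorems, for every $n$. We do not revisit their computer-assisted tables of small groups.

Their proof invokes two structure theorems of Dobson, Spiga and Verret [1, Theorems 4.2 and 4.3], who solved the corresponding problem without the bipartite condition. The directed structure theorem uses Frobenius groups and Burnside's normal complement theorem. The undirected one uses the classifications of primitive groups with soluble stabilisers and of maximal factorisations of almost simple groups. Both of those rest on the classification of finite simple groups. The resulting types of connection set are then counted in [2] by separate case analyses.

More recently, Xia, Zhang and Zheng [5] treated standard double covers, which form the case $A=B\times C_2$. Their bound is exponentially small in $n^\delta$ for fixed $\delta<1/2$. We know of no earlier proof of the full result other than that of [2].

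### What is new

We replace both structure theorems by one statement about eigenvalues, Proposition 2. Its proof computes the norm of a single induced class function and never identifies the groups involved. All the bad events then become systems of two-term linear equations, which one lemma counts. This also gives the constant $1/32$, shown to be optimal in Section 4.

We assume only textbook facts: duality for finite abelian groups, Maschke's theorem, Schur's lemma, orthogonality of characters and Frobenius reciprocity.

Several ideas are borrowed. Passing to a minimal overgroup, in which distinct conjugates of $A$ meet centrally, comes from [1, Section 3]. Inducing a difference of characters from such a subgroup is the classical method of Frobenius, Brauer and Suzuki; see [3, Chapter 7]. The bound on the number of $0/1$ vectors in a subspace is usually credited to Odlyzko [4]. We prove what we need of each.

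## 2. Extra automorphisms force repeated eigenvalues

Let $\widehat A$ be the multiplicative group of linear characters of $A$. For $f:A\to\mathbb C$, put
$$\hat f(\lambda)=\sum_{x\in A}f(x)\lambda(x).$$
Write $\hat S$ for the transform of the indicator function $1_S$. Let $\operatorname{Aut}(A,S)$ be the group of automorphisms of the group $A$ that preserve $S$.

**Proposition 2.** *Let $S\subseteq A$ satisfy $\operatorname{Aut}(A,S)\le\langle\iota\rangle$ and $\operatorname{Aut}\operatorname{Cay}(A,S)\not\le D$. Then there are subgroups $P,Q$ of $\widehat A$, with $Q\neq\widehat A$, such that for every $\lambda\in\widehat A\setminus Q$:*

(i) *the set $\lambda P\setminus Q$ contains a character other than $\lambda$ and $\bar\lambda$;*

(ii) *if $\lambda\ne\bar\lambda$ or $\operatorname{Aut}(A,S)=1$, then $\hat S$ is constant on $\lambda P\setminus Q$.*

*Proof.* **Step 1: a minimal overgroup.** Choose $G$ minimal subject to
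$$A\le G\le\operatorname{Aut}\operatorname{Cay}(A,S),\qquad G\not\le D.$$
Let $N=N_G(A)$ and $Z=A\cap Z(G)$. A permutation that fixes $0$ and normalises the translations is a group automorphism. Hence $N\le A\rtimes\operatorname{Aut}(A,S)\le D$. In particular, $N$ is $A$ or $D$, and $N\ne G$.

If $A^g\le D$, then $A^g=A$. This is clear when $D=A$. Otherwise $A^g\cong A$ is generated by its elements of order greater than $2$, whereas $D\setminus A$ consists of involutions.

Minimality therefore gives
$$G=\langle A,A^g\rangle,\quad\text{and hence}\quad A\cap A^g\le Z,\qquad\text{for all } g\in G\setminus N. \tag{1}$$

**Step 2: classes of characters.** Let $G$ act on $\mathbb C^A$ by $(gf)(x)=f(x^g)$, and decompose $\mathbb C^A$ into irreducible $G$-modules. The characters of $A$ form a basis of $\mathbb C^A$, and translation by $a$ multiplies $\lambda$ by $\lambda(a)$. The lines $\mathbb C\lambda$ are thus pairwise non-isomorphic $A$-modules, so each summand is spanned by characters.

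This partitions $\widehat A$ into *classes*. Let $[\lambda]$ be the class of $\lambda$, and let $\pi_\lambda$ be the irreducible character of $G$ afforded by its span. Then
$$\pi_\lambda|_A=\sum_{\nu\in[\lambda]}\nu .$$

The adjacency operator $(Mf)(x)=\sum_{s\in S}f(x+s)$ commutes with $G$. It satisfies $M\lambda=\hat S(\lambda)\lambda$, so it preserves each summand. By Schur's lemma, $\hat S$ is constant on each class. Define
$$P=\{\lambda:\lambda|_Z=1\},\qquad Q=\{\lambda:[\lambda]=\{\lambda\}\}.$$
Schur's lemma also shows that $Z$ acts by scalars on each summand, so $[\lambda]\subseteq\lambda P$.

The set $Q$ consists of the characters that are eigenvectors of every element of $G$. It is a subgroup because $G$ respects pointwise products. It is proper, since otherwise $G$ would act diagonally and so be abelian, contrary to $N\ne G$.

We claim that
$$[\lambda]\not\subseteq\{\lambda,\bar\lambda\}\qquad\text{for all }\lambda\notin Q. \tag{2}$$
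Otherwise $\lambda$ and $\bar\lambda$ span an irreducible module of dimension $2$. The group $G$ acts orthogonally on the plane of real-valued functions in this module. Each $a\in A$ has determinant $\lambda(a)\bar\lambda(a)=1$, so by (1) every element of $G$ has determinant $1$. Thus $G$ acts through the abelian group $\mathrm{SO}(2)$, contradicting irreducibility over $\mathbb C$.

For $\lambda\notin Q$ we have $[\lambda]\subseteq\lambda P\setminus Q$, so (2) proves (i).

**Step 3: an induced character.** Let $\lambda$ be as in (ii), so that $\lambda\ne\bar\lambda$ or $N=A$. It suffices to show that $[\lambda]=\lambda P\setminus Q$. Suppose that some $\mu\in\lambda P\setminus Q$ lies outside $[\lambda]$, and put
$$\theta=\operatorname{Ind}_A^G(\lambda-\mu).$$
For $a\in A$,
$$\theta(a)=\frac1n\sum_{g\in G:\ gag^{-1}\in A}(\lambda-\mu)(gag^{-1}).$$
Since $\lambda-\mu$ vanishes on $Z$, the terms with $g\notin N$ are zero by (1). Therefore
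$$\theta|_A=\begin{cases}\lambda-\mu&\text{if }N=A,\\ \lambda+\bar\lambda-\mu-\bar\mu&\text{if }N\ne A.\end{cases}\tag{3}$$
In the second case $\lambda\ne\bar\lambda$. Also $\iota\in G$ in that case, so $\bar\lambda\in[\lambda]$ and $\bar\mu\in[\mu]$. In both cases, Frobenius reciprocity gives
$$\langle\theta,\theta\rangle=\langle\lambda-\mu,\theta|_A\rangle\le3,\qquad \langle\theta,\pi_\lambda\rangle=1,\qquad\langle\theta,\pi_\mu\rangle=-1 .$$

Consequently $\rho=\theta-\pi_\lambda+\pi_\mu$ is an integer combination of irreducible characters with $\langle\rho,\rho\rangle\le1$. So $\rho$ is zero, or plus or minus an irreducible character. In particular, the nonzero multiplicities in $\rho|_A$ all have the same sign.

By (2), we can choose $\lambda'\in[\lambda]\setminus\{\lambda,\bar\lambda\}$ and $\mu'\in[\mu]\setminus\{\mu,\bar\mu\}$. Neither occurs in (3). Their multiplicities in $\rho|_A$ are therefore $-1$ and $+1$, a contradiction. ∎

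## 3. Counting

Both bounds in Theorem 1 exceed $1$ when $n<16$, so assume $n\ge16$. If $A$ has exponent $2$, then (b) follows from (a). In case (b) we therefore also assume $A\ne A_2$.

### Three elementary facts

**(F1)** *There are at most $2^L$ automorphisms of $A$, and at most $2\cdot2^L$ ordered pairs of subgroups of $\widehat A$.*

A group of order $m$ has a generating set of size at most $\log_2m$, which gives the first bound. A subgroup of order at most $\sqrt n$ is generated by a list of $k=\lfloor\frac12\log_2n\rfloor\ge2$ elements. Ignoring the order of the first two, there are at most $\binom{n+1}2n^{k-2}$ such lists. By duality, the same bound holds for the number of subgroups of order at least $\sqrt n$. So there are at most $(1+1/n)^2n^{2k}\le2\cdot2^L$ pairs.

**(F2)** *If two cosets of proper subgroups of a finite abelian group meet, then they cover at most $3/4$ of the group.*

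If the indices are $m$ and $m'$, the intersection has density at least $1/(mm')$. The uncovered proportion is thus at least $(1-1/m)(1-1/m')\ge1/4$.

**(F3)** *If $2A\le A_2\le B$ and $|A:A_2|\le4$, then $(A,B)$ is exceptional.*

Here $A\cong C_4^k\times C_2^\ell$ with $k\in\{1,2\}$. If $k=1$, then $B=A_2\cong C_2^{\ell+1}$, and $\ell\geq 1$ since $n\ge16$. If $k=2$, then $|B:A_2|=2$, so $B\cong C_4\times C_2^{\ell+1}$.

### Two lemmas

**Lemma 3.** *If $(A,B)$ is not exceptional and $\alpha\in\operatorname{Aut}(A)\setminus\{1,\iota\}$, then $x^\alpha\notin\{x,-x\}$ for at least $n/8$ elements $x\in\Omega$.*

*Proof.* The subgroups $T_\pm=\{x:x^\alpha=\pm x\}$ are proper. Each set $X_\pm=T_\pm\cap\Omega$ is either empty or a coset of $B_\pm=T_\pm\cap B$. In the latter case $m_\pm:=|B:B_\pm|=|A:T_\pm|\ge2$.

Suppose that $X_+\cup X_-$ covers more than $3/4$ of $\Omega$. Then both sets are nonempty, and $1/m_++1/m_->3/4$. By (F2), applied after translating $\Omega$ to $B$, they are disjoint. Hence $B_++B_-\ne B$, so $m_+$ and $m_-$ are not coprime. This forces
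$$m_+=m_-=2,\qquad B_+=B_-,\qquad \Omega=X_+\sqcup X_- .$$

An element of $A_2\cap\Omega$ would lie in one of $X_\pm$, and hence in both. So $A_2\le B$. Moreover $B_+=B_-\le T_+\cap T_-\le A_2$. As the intersection of two distinct subgroups of index $2$, the group $B_+$ has index $4$ in $A$ and contains $2A$. By (F3) the pair $(A,B)$ is exceptional, a contradiction. ∎

A *cell* is a singleton $\{x\}\subseteq\Omega$ in case (a), and a set $\{x,-x\}\subseteq\Omega$ in case (b). Let $W\le\mathbb C^A$ be spanned by the indicator functions of the cells. In this basis, $1_S$ is a uniformly random $0/1$ vector.

**Lemma 4.** *Let $y_1,\dots,y_d$ be any system of linear coordinates on $W$. For each of $t$ distinct indices $i$, fix an equation $y_i=0$ or $y_i=\pm y_j$ with $j\ne i$. Then $1_S$ satisfies all these equations with probability at most $2^{-t/2}$.*

*Proof.* Let $r$ be the rank of the system. A maximal independent subsystem must involve all $t$ variables $y_i$. Each equation involves at most two variables, so $r\ge t/2$. In the basis given by the cells, the solution space projects injectively onto some $d-r$ coordinates. It therefore contains at most $2^{d-r}$ of the $2^d$ possible vectors $1_S$. ∎

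We use two coordinate systems on $W$. The first consists of one value $f(x)$ from each cell.

For the second, let $\beta$ be the character with kernel $B$. A function $f$ vanishes on $B$ exactly when $\beta f=-f$, that is, when
$$\hat f(\beta\lambda)=-\hat f(\lambda)\quad\text{for all }\lambda.$$
It is even exactly when $\hat f(\bar\lambda)=\hat f(\lambda)$ for all $\lambda$. If both conditions hold and $\lambda^2=\beta$, then $\bar\lambda=\beta\lambda$ and so $\hat f(\lambda)=0$.

Accordingly, a *dual cell* is a set $\{\lambda,\beta\lambda\}$ in case (a), and a set $\{\lambda,\bar\lambda,\beta\lambda,\beta\bar\lambda\}$ with $\lambda^2\ne\beta$ in case (b). For $f\in W$, the values of $\hat f$ on a dual cell agree up to fixed signs. Since the Fourier transform is invertible, choosing one value $\hat f(\lambda)$ from each dual cell gives a coordinate system on $W$.

### Proof of Theorem 1

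Put $t=n/4$ in case (a) and $t=n/16$ in case (b). Call $S$ *bad* if $\operatorname{Aut}\operatorname{Cay}(A,S)$ is larger than $A$ in case (a), or larger than $D$ in case (b). We show that $S$ is bad with probability at most $3\cdot2^{L-t/2}$.

**Sets preserved by an extra group automorphism.** Fix $\alpha\in\operatorname{Aut}(A)$, with $\alpha\ne1$ in case (a) and $\alpha\ne1,\iota$ in case (b). Then $\alpha$ moves at least $t$ cells. In case (a), this holds because its fixed points form a proper subgroup, which has at most $n/4$ elements in $\Omega$. In case (b), it follows from Lemma 3.

If $\alpha$ preserves $S$, then $f=1_S$ satisfies $f(x)=f(x^\alpha)$ for all $x$. For $x$ in a moved cell, this equates the coordinate $f(x)$ to a different coordinate, or to zero if $x^\alpha\in B$. By Lemma 4 and (F1), the probability that some such $\alpha$ preserves $S$ is at most $2^{L-t/2}$.

**The remaining bad sets.** Proposition 2 applies to every other bad set $S$. In case (b) this is immediate. In case (a), $\operatorname{Aut}(A,S)=1$ implies $D\cap\operatorname{Aut}\operatorname{Cay}(A,S)=A$, so again $\operatorname{Aut}\operatorname{Cay}(A,S)\not\le D$.

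Fix a pair $(P,Q)$ with $Q$ proper that satisfies (i). This condition does not involve $S$. For each $\lambda\notin Q$, fix a character $\lambda'\in\lambda P\setminus Q$ other than $\lambda$ and $\bar\lambda$. Define $\Lambda\subseteq\widehat A$ as follows.

- In case (a), let $\Lambda=\widehat A\setminus Q$. Then $|\Lambda|\ge n/2$.
- In case (b), let $\Lambda=\widehat A\setminus(Q\cup R)$, where $R=\{\lambda:\lambda^2\in\{1,\beta\}\}$ is the group of characters trivial on $2B$. This subgroup is proper, since otherwise $B=A_2$ and $(A,B)$ would be exceptional by (F3). So $|\Lambda|\ge n/4$ by (F2).

In both cases every member of $\Lambda$ lies in a dual cell, and $\Lambda$ meets at least $t$ dual cells.

If Proposition 2 gives the pair $(P,Q)$ for $S$, then by (ii) the function $f=1_S$ satisfies
$$\hat f(\lambda)=\hat f(\lambda')\qquad\text{for all }\lambda\in\Lambda .$$
Each of these equations has the form required by Lemma 4:

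- If $\lambda'$ lies in a different dual cell from $\lambda$, it equates two different coordinates up to sign.
- If $\lambda'$ lies in the same dual cell, then $\lambda'\notin\{\lambda,\bar\lambda\}$ gives $\hat f(\lambda')=-\hat f(\lambda)$. The equation says $\hat f(\lambda)=0$.
- If $\lambda'$ lies in no dual cell, the equation again says $\hat f(\lambda)=0$.

Thus each pair $(P,Q)$ accounts for probability at most $2^{-t/2}$. By (F1), the remaining bad sets have total probability at most $2\cdot2^{L-t/2}$. Adding the two estimates proves the theorem. ∎

## 4. Complements

**The exceptions are necessary** [2, Theorem 1.8]. For each exceptional pair there is an automorphism $\alpha\ne1,\iota$ with $x^\alpha\in\{x,-x\}$ for all $x\in\Omega$. Such an $\alpha$ preserves every symmetric subset of $\Omega$.

In the first family $B=A_2$, and we take
$$(x,y_1,\dots,y_\ell)^\alpha=(x+2y_1,y_1,\dots,y_\ell).$$
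In the second family $B$ contains $A_2$. After a change of basis in $C_4^2$, the set $\Omega$ consists of the elements for which exactly one of the first two coordinates is odd. Take $\alpha$ to negate the second coordinate.

**The constants $1/8$ and $1/32$ are optimal.** In both examples below, $B$ consists of the elements whose last coordinate is zero.

For (a), take $A=C_2^\ell$ with $\ell\ge3$. Interchanging the first two coordinates swaps $n/8$ pairs of elements of $\Omega$ and fixes the rest. It preserves $S$ with probability exactly $2^{-n/8}$.

For (b), take $A=C_4^2\times C_2^\ell$ with $\ell\ge1$, so that $(A,B)$ is not exceptional. Negating the second coordinate moves exactly the $n/16$ cells whose first two coordinates are odd, and swaps them in pairs. It preserves $S$ with probability exactly $2^{-n/32}$.

**Arbitrary connection sets.** The same proof gives the main enumeration theorems of [1]. Let $S$ be a uniformly random subset, or symmetric subset, of an arbitrary abelian group $A$ of order $n$. Let $W$ consist of all functions, or all even functions, respectively. Cells and dual cells are now singletons in the first case, and the sets $\{x,-x\}$ and $\{\lambda,\bar\lambda\}$ in the second.

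For digraphs we can take $t=n/2$, because the fixed subgroup of $\alpha$ and the subgroup $Q$ are proper. For graphs with $A\ne A_2$ we can take $t=n/8$, by applying (F2) to $T_+\cup T_-$ and to $Q\cup\{\lambda:\lambda^2=1\}$. The probabilities of extra automorphisms are therefore at most
$$3\cdot2^{L-n/4}\qquad\text{and}\qquad3\cdot2^{L-n/16},$$
both bounds being trivial for $n<16$. The corresponding bounds in [1] are $2\cdot2^{2L-n/4}$ and $4\cdot2^{2L-n/24}$.
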